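\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}

\newcommand\CB{{\mathcal B}}
\newcommand\CG{{\mathcal G}}
\newcommand\CH{{\mathcal H}}
\newcommand\CN{{\mathcal N}}
\newcommand\CR{{\mathcal R}}
\newcommand\CS{{\mathcal S}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fp{{\mathfrak p}}
\newcommand\ft{{\mathfrak t}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBE{{\mathbb E}}
\newcommand\BBF{{\mathbb F}}
\newcommand\BBH{{\mathbb H}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBR{{\mathbb R}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\res{\operatorname{res}}
\newcommand\tr{\operatorname{tr}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
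\newcommand\pr{{\mathrm{pr}}}
\newcommand\ev{{\mathrm{ev}}}
\newcommand\reg{{\mathrm{reg}}}
\newcommand\rs{{\mathrm{rs}}}
\newcommand\inverse{^{-1}}
\newcommand\fgt{{\widetilde{\fg}}}
\newcommand\Zhat{{\widehat Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\subjclass[2020]{Primary 20G05; Secondary 14F08, 16E45, 20F55}

\begin{document}

\title[Chains on the Steinberg variety]{Chains on the Steinberg variety\\
  and\\ the order of the Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For a complex reductive group with Weyl group $W$, the Borel-Moore
  homology of the Steinberg variety, with any coefficients, is the smash
  product of the cohomology of the flag variety with $W$. We determine
  when this description holds at the level of chains. The underlying dg
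  algebra is formal over $\BBZ[1/|W|]$. For a simple group it is not
  formal in any characteristic $p$ dividing $|W|$, with the possible
  exception of $(A_2,2)$, $(E_6,5)$, $(E_7,5)$, and $(E_8,7)$. In
  particular, it is formal over $\BBZ$ only for tori.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Let $G$ be a connected, complex, reductive group with Lie algebra $\fg$,
maximal torus $T$, and Weyl group $W$. Write $\CB$ for its flag variety,
$n$ for the dimension of $\CB$, and $\mu_0\colon T^*\CB\to\CN$ for the
Springer resolution of the nilpotent cone. The Borel-Moore homology of the
Steinberg variety $Z=T^*\CB\times_\CN T^*\CB$ is an algebra under
convolution. Douglass and R\"ohrle \cite{DR}, and by another method Kwon
\cite{Kw}, proved that for $k=\BBQ$ there is an isomorphism of graded
algebras
\begin{equation}\label{eq:DR}
  H_{4n-\bullet}(Z;k)\cong H^\bullet(\CB;k)\# kW.
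\end{equation}
Here $H^\bullet(\CB;\BBQ)$ is the coinvariant algebra of $W$.

The left-hand side of \eqref{eq:DR} is the cohomology of a differential
graded (dg) algebra $E$, the derived endomorphism algebra of the Springer
sheaf $R\mu_{0*}k$. As a complex, $E$ is a shift of the Borel-Moore chains
on $Z$. It is $E$, rather than its cohomology, that determines the
triangulated category generated by the Springer sheaf. The strongest form
of \eqref{eq:DR} one could ask for is therefore a quasi-isomorphism of dg
algebras $E\simeq H^\bullet(\CB;k)\#kW$ for $k=\BBZ$.

We show in Theorem \ref{homology} that \eqref{eq:DR} holds over $\BBZ$,
and in Theorem \ref{main} that it lifts to $E$ whenever $|W|$ is
invertible in $k$. We also show that over $\BBZ$ it does not lift, unless
$G$ is a torus. More precisely, if $G$ has no simple factor of type $A_2$,
$E_6$, $E_7$, or $E_8$, then
\[
\text{$E$ is formal}\quad\Longleftrightarrow\quad
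\text{$|W|$ is invertible in $k$}.
\]
For these four types the same criterion holds over a field, except
possibly in characteristic $2$, $5$, $5$, and $7$, respectively. We have
not decided these four cases. For a second chain-level form of
\eqref{eq:DR} the answer has no exceptions: $E$ is quasi-isomorphic to the
smash product of the cochain algebra $C^\bullet(G/T;k)$ with $W$ if and
only if $|W|$ is invertible in $k$ (Theorem \ref{cochains}).

The closest earlier work is as follows. Achar, Henderson, Juteau, and Riche
\cite{AHJR} proved the degree zero part of \eqref{eq:DR} for general
coefficients, and the $G\times\BBC^*$-equivariant analogue over $\BBC$ is
Lusztig's construction of the graded Hecke algebra \cite{Lu}. Theorem
\ref{homology} uses only standard methods and is probably known to
experts. In characteristic zero, Rider \cite{Ri} proved formality in the
$G$-equivariant setting. Polishchuk and Van den Bergh \cite{PV} and Antor
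\cite{An} have proved formality theorems in characteristic zero for more
general sheaves, the latter including the non-equivariant Springer sheaf.
These proofs separate cohomological degrees by eigenvalues of Frobenius,
which are no longer distinct modulo $p$. Landim \cite{La} has obtained an
integral derived Springer correspondence, but for equivariant reduced
motives rather than constructible sheaves. We know of no earlier result on
the formality of $E$ over $\BBZ$ or in positive characteristic.

Our proof of formality does not use weights. It combines the description
of the Springer sheaf by nearby cycles, which goes back to Slodowy
\cite{Sl}, with a theorem of Franz \cite{Fr} about cochains on $BT$. For
related results on $BG$ when $|W|$ is invertible, see Benson and Greenlees
\cite{BG} and Horel \cite{Ho}. The obstruction to formality comes from a
subgroup of order $p$ in $W$. We compute it by restoring
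$\BBC^*$-equivariance and evaluating at $p-1$ regular semisimple points.
Discarding transfers from the trivial subgroup, as we do, is the basic
device of Smith theory; compare \cite{Tr}.

The results are stated in \S2. We compute the homology of $Z$ in \S3 and
prove formality in \S4. In \S5 we construct the obstruction, and in \S6 we
show that it does not vanish. An appendix contains a general lemma about
smash products.

Throughout, $k$ is a non-zero, commutative, noetherian ring of finite
global dimension. Sheaves, cochains, and (co)homology have coefficients in
$k$ unless others are shown. Dg algebras are considered up to
quasi-isomorphism, written $\simeq$, and maps and group actions are
understood in the corresponding $\infty$-category. A dg algebra is
\emph{formal} if it is quasi-isomorphic to its cohomology.

\section{Preliminaries and Statement of Results}

Choose a Borel subgroup $B\supseteq T$. Let $X$ be the character group of
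$T$ and put $S=\Sym(X\otimes k)=H^\bullet(BT)$, with $X$ in degree two. An
element $w$ of $W$ acts on $C^\bullet(G/T)$ by pullback along
$gT\mapsto gwT$. The homotopy equivalence $G/T\to\CB$ then gives the usual
action on $H^\bullet(\CB)$. Define
\[
\CH=H^\bullet(\CB)\#kW.
\]
Recall that $H^\bullet(\CB)$ is a free $k$-module concentrated in even
degrees. It need not be generated by $X$.

Put $\fgt=\{\,(x,B')\in\fg\times\CB\mid x\in\Lie(B')\,\}$, and let
$\mu\colon\fgt\to\fg$ and $\nu\colon\fgt\to\ft=\Lie(T)$ be the maps in
Grothendieck's simultaneous resolution. The map $\mu$ is proper, $\nu$ is
smooth of relative dimension $2n$, and
$\mu\inverse(\CN)=\nu\inverse(0)=T^*\CB$. The preimage in $\fgt$ of the
regular semisimple locus $\fg_\rs$ is $G/T\times\ft_\reg$. It is a Galois
cover of $\fg_\rs$ with deck transformations
$\widetilde w(gT,h)=(gwT,w\inverse h)$. Define
\[
\CG=R\mu_*k,\qquad \CS=\CG|_\CN=R\mu_{0*}k,\qquad E=E_k=R\End(\CS).
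\]
Then $H^\bullet(E)$ is $H_{4n-\bullet}(Z)$ with its convolution product, by
\cite[Theorem 8.6.7]{CG}, whose proof does not depend on the coefficients.
The projection $\fgt\to\CB$ gives an action of $C^\bullet(\CB)$ on $\CG$
and on $\CS$. The following theorem is proved in \S3.

\begin{theorem}\label{homology}
  Restriction $R\End(\CG)\to E$ is a quasi-isomorphism. For each $w$ in
  $W$ there is a unique $\lambda_w$ in $H^0(E)=\End(\CG)$ that equals
  $\widetilde w^*$ over $\fg_\rs$. The rule $x\otimes w\mapsto x\lambda_w$
  defines an isomorphism of graded algebras
  \[
  \CH\xrightarrow{\ \cong\ }H^\bullet(E)=H_{4n-\bullet}(Z).
  \]
\end{theorem}

We identify $H^\bullet(E)$ with $\CH$ and often write $w$ for $\lambda_w$.
The next theorem is proved in \S4 and \S5.

\begin{theorem}\label{cochains}
  There is a quasi-isomorphism $E\simeq C^\bullet(G/T)\#kW$ if and only if
  $|W|$ is invertible in $k$. In this case $E\simeq\CH$.
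\end{theorem}

Call the pairs $(A_2,2)$, $(E_6,5)$, $(E_7,5)$, and $(E_8,7)$, each
consisting of a root system and a prime, \emph{exceptional}. In \S6 we
prove the following.

\begin{theorem}\label{nonformal}
  Suppose that the root system of $G$ is irreducible and that $k$ is a
  field whose characteristic $p$ divides $|W|$. If the root system and $p$
  do not form an exceptional pair, then $E$ is not formal.
\end{theorem}

These statements combine to give the main result.

\begin{theorem}\label{main}
  Let $G$ be a connected, complex, reductive group.
  \begin{enumerate}
  \item[(a)] If $|W|$ is invertible in $k$, then
    $E\simeq H^\bullet(\CB)\#kW$. Hence the thick subcategory of
    $D^b(\CN;k)$ generated by $\CS$ is equivalent to the category of
    perfect dg modules over $H^\bullet(\CB)\#kW$.
  \item[(b)] Suppose that $E$ is formal and that the prime $p$ is not
    invertible in $k$. Then each simple factor of $G$ whose Weyl group has
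    order divisible by $p$ forms an exceptional pair with $p$.
  \item[(c)] The dg algebra $E_\BBZ$ is formal if and only if $G$ is a
    torus.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Part (a) follows from Theorem \ref{cochains} and dg Morita theory
  \cite{Ke}.

  By Theorem \ref{homology}, $E_k\otimes^L_kk'\simeq E_{k'}$ for every
  ring map $k\to k'$, and formality passes from $E_k$ to $E_{k'}$. So in
  (b) we may assume that $k$ is a field of characteristic $p$. The algebra
  $E$ depends only on the root system, and it is the tensor product of the
  algebras $E_i$ attached to the simple factors. Each
  $\CH_i=H^\bullet(E_i)$ is augmented. Thus, if $E$ is formal, the
  composition $E_i\to E\simeq\CH\to\CH_i$ is a quasi-isomorphism, provided
  the middle map is chosen to be the identity on cohomology. Now apply
  Theorem \ref{nonformal} to $E_i$.

  For (c), use (b) with $p=3$ for a factor of type $A_2$ and with $p=2$
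  for any other simple factor.
\end{proof}

\section{Homology with Arbitrary Coefficients}

\subsection*{Proof of Theorem \ref{homology}}
Put $\Zhat=\fgt\times_\fg\fgt$, with first projection $\pr$. Let $\Zhat_w$
be the preimage in $\Zhat$ of the $G$-orbit of $(B,wBw\inverse)$ in
$\CB\times\CB$. It is a vector bundle over this orbit, and $\nu\circ\pr$
restricts to a smooth map $\nu_w\colon\Zhat_w\to\ft$ of relative dimension
$2n$. The fibre $Z_w=\nu_w\inverse(0)$ is a subbundle of $\Zhat_w$.
Therefore, pullback along the first projection gives isomorphisms
$H^\bullet(\CB)\cong H^\bullet(\Zhat_w)\cong H^\bullet(Z_w)$.

If $F$ is a constructible complex on $\ft$, then by adjunction and base
change
\[
R\Hom(\CG,R\mu_*\nu^*F)\cong R\Gamma(\Zhat,\pr^!\nu^*F).
\]
Since $\nu$ and $\nu_w$ are smooth of the same relative dimension, the
$!$-restriction of $\pr^!\nu^*F$ to $\Zhat_w$ is $\nu_w^*F$. A linear order
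refining the Bruhat order thus gives a filtration of this complex, natural
in $F$, with quotients $R\Gamma(\Zhat_w,\nu_w^*F)$.

Apply this to $k_\ft\to k_{\{0\}}$. The resulting map is the restriction
$R\End(\CG)\to E$, and on the quotients it is
$H^\bullet(\Zhat_w)\to H^\bullet(Z_w)$. Hence it is a quasi-isomorphism.
All these groups lie in even degrees, so $\Ext^\bullet(\CG,\CG)$, which is
the Borel-Moore homology of $\Zhat$, is filtered with quotients
$H^\bullet(\Zhat_w)$.

In particular, the fundamental classes $\lambda_w$ of the closures of the
$\Zhat_w$ form a basis of $\End(\CG)$. Over $\fg_\rs$ the variety $\Zhat$
is the disjoint union of the graphs of the maps $\widetilde w$, and
$\lambda_w$ restricts to $\widetilde w^*$. For $x$ in $H^\bullet(\CB)$, the
class $x\lambda_w$ is supported on the closure of $\Zhat_w$ and restricts
to $x$ on $\Zhat_w$. So the map in the theorem is bijective.

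Finally, restriction to $\fg_\rs$ sends $\sum x_w\lambda_w$ to the element
$(x_w)$ of $\bigoplus_wH^\bullet(G/T\times\ft_\reg)$, and so it is
injective. This gives the uniqueness of $\lambda_w$. The relations
$\lambda_v\lambda_w=\lambda_{vw}$ and $\lambda_wx=w(x)\lambda_w$ hold over
$\fg_\rs$, and hence they hold in $\Ext^\bullet(\CG,\CG)$. \qed

\subsection*{The equivariant algebra}
Let $\BBC^*$ act on $\fg$ by scaling, and let $\hbar$ be a generator of
$H^2(B\BBC^*;\BBZ)$. The same filtration shows that
\[
\BBH=\Ext^\bullet_{G\times\BBC^*}(\CG,\CG)
\]
is a free $S[\hbar]$-module with basis $W$, and that $\BBH^0=kW$. For a
suitable choice of the sign of $\hbar$,
\begin{equation}\label{eq:hecke}
  s_\alpha x-s_\alpha(x)s_\alpha=\langle x,\alpha^\vee\rangle\hbar
  \qquad\text{for $x$ in $X$ and $\alpha$ a simple root.}
\end{equation}
For $k=\BBC$ this is Lusztig's theorem \cite[\S\S5--6]{Lu}. It follows for
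$k=\BBZ$ because $\BBH$ is torsion-free, and then for every $k$ by
extension of scalars. In view of the basis, \eqref{eq:hecke} is a
presentation of $\BBH$ in terms of $S[\hbar]$ and $kW$.

For $x$ in $X$ define
$D(x)=\sum_{\gamma>0}\langle x,\gamma^\vee\rangle s_\gamma$. If $2$ is
invertible in $k$, then Drinfeld's elements \cite{Dr} satisfy
\begin{equation}\label{eq:drinfeld}
  \widetilde x=x-\tfrac{\hbar}{2}D(x),\qquad
  w\,\widetilde x\,w\inverse=\widetilde{w(x)}\quad(w\in W).
\end{equation}
Indeed, for a simple reflection $s=s_\alpha$ this follows from
\eqref{eq:hecke} and the identity
$sD(x)s=D(s(x))+2\langle x,\alpha^\vee\rangle s$.

\section{Formality}

In this section we prove that $E\simeq C^\bullet(G/T)\#kW\simeq\CH$ when
$|W|$ is invertible. By extension of scalars we may assume that
$k=\BBZ[1/|W|]$. Put $R=C^\bullet(G/T)\simeq C^\bullet(\CB)$.

\begin{proposition}\label{smash}
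  There is a quasi-isomorphism $R\#kW\simeq E$.
\end{proposition}

\begin{proof}
  Fix $h$ in $\ft_\reg$ and put $\Omega=G/T\times\BBR_{>0}$. Define
  $j\colon\Omega\to\fg$ by $j(gT,t)=t\,g\cdot h$, and let $\Psi$ be the
  restriction of $Rj_*k$ to $\CN$. Then $R\simeq C^\bullet(\Omega)$ acts on
  $\Psi$.

  For $w$ in $W$, the map $j_w(gT,t)=\widetilde w(gT,th)$ is a lift of $j$
  to $\fgt$. It identifies $\Omega$ with the preimage under $\nu$ of the
  open ray through $w\inverse h$. Because $\nu$ is a submersion, the
  natural map $k_\fgt\to Rj_{w*}k$ is an isomorphism along
  $\nu\inverse(0)$. Applying $R\mu_*$ and using proper base change, we get
  an isomorphism $\theta_w\colon\CS\to\Psi$.

  The composition of $j_w$ with $\fgt\to\CB$ sends $(gT,t)$ to $gwB$.
  Hence $\theta_w$ is a map of $R$-modules $\CS\to{}_w\Psi$, where the
  subscript means that $R$ acts through its automorphism $w$. Also,
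  $j_w=\widetilde w\circ j_1$, and so $\theta_w=\theta_1\circ\lambda_w$.
  Therefore, $\lambda_w$ is induced by the map of $R$-modules
  $\theta_1\inverse\theta_w\colon\CS\to{}_w\CS$.

  Lemma \ref{extend} now gives a map of dg algebras $R\#kW\to E$. On
  cohomology it is the isomorphism in Theorem \ref{homology}.
\end{proof}

To finish, it suffices to prove the next proposition. We use the theorem of
Franz that, over any commutative ring, there is a quasi-isomorphism of
homotopy Gerstenhaber algebras $C^\bullet(BT)\to H^\bullet(BT)$
\cite[Theorem 1.2]{Fr}. By \cite{MS} this is an equivalence of augmented
$\BBE_2$-algebras.

\begin{proposition}
  The dg algebras $R$ and $H^\bullet(\CB)$ are $W$-equivariantly
  quasi-isomorphic.
\end{proposition}

\begin{proof}
  Let $Y=EG/T$. This is a model of $BT$ on which $W$ acts over $BG$, and
  the fibre of $Y\to BG$ is the $W$-space $G/T$. Franz's theorem gives an
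  equivalence $S\simeq C^\bullet(Y)$ of $\BBE_2$-algebras, which we take to
  be the identity on cohomology. It need not be equivariant, so we average
  it. Let $\phi$ be the composition
  \[
  S\longrightarrow S^{\otimes W}\simeq C^\bullet(Y)^{\otimes W}
  \longrightarrow C^\bullet(Y^W)\longrightarrow C^\bullet(Y),
  \]
  where $Y^W$ is the product of copies of $Y$ indexed by $W$. The first map
  sends $x$ in $X$ to $|W|\inverse\sum_ww\inverse(x)^{(w)}$, the
  superscript indicating the tensor factor. The last map is pullback along
  $y\mapsto(w\inverse y)_w$. If $W$ permutes the factors of the three
  middle terms, then every arrow is an equivariant map of
  $\BBE_2$-algebras. Moreover, $\phi$ is the identity on $H^2$. So $\phi$
  is an equivariant equivalence. Since $Y^W$ is connected, $\phi$ is also
  compatible, non-equivariantly, with the augmentations.

  As $|W|$ is invertible, the homotopy fixed points of $W$ on $S$ and on
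  $C^\bullet(Y)$ are $S^W$ and $C^\bullet(BG)$. Thus, $\phi$ gives an
  equivalence of diagrams of $\BBE_2$-algebras with $W$-action
  \[
  \bigl(k\leftarrow S^W\to S\bigr)\ \simeq\
  \bigl(k\leftarrow C^\bullet(BG)\to C^\bullet(Y)\bigr),
  \]
  the action on the first two terms of each being trivial. An
  $\BBE_2$-algebra is an associative algebra in the category of
  $\BBE_1$-algebras \cite[Theorem 5.1.2.2]{HA}. So the two-sided bar
  construction of such a diagram is, functorially, an $\BBE_1$-algebra,
  that is, a dg algebra. Therefore,
  \[
  k\otimes^L_{S^W}S\simeq k\otimes^L_{C^\bullet(BG)}C^\bullet(Y)
  \]
  as dg algebras with $W$-action. The right-hand side is $R$, by the
  Eilenberg-Moore theorem. By \cite{De}, $S$ is free over $S^W$ and
  $k\otimes_{S^W}S=H^\bullet(\CB)$, so the left-hand side is
  $H^\bullet(\CB)$.
\end{proof}

\section{Subgroups of Order $p$}

In this section and the next, $k$ is a field of characteristic $p$ and
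$C=\langle\tau\rangle$ is a subgroup of $W$ of order $p$. Let $W_\tau$ be
the centralizer of $\tau$, put $N=1+\tau+\dots+\tau^{p-1}$, and let $u$ in
$H^2(C;k)$ be the first Chern class of a faithful character of $C$.

\subsection*{Homotopy fixed points}
Suppose $A$ is a dg algebra with a map $kC\to A$. Then $C$ acts on $A$ by
conjugation, and we define
\[
\CR(A)=H^\bullet(A^{hC}).
\]
This is the Hochschild cohomology of $kC$ with coefficients in $A$. If $A$
has no cohomology in negative degrees, then there is a canonical map
$H^0(A)\simeq\tau^{\leq0}A\to A$. In this case the map $kC\to A$ is
determined by a homomorphism $C\to H^0(A)^\times$, and $\CR^0(A)=H^0(A)^C$.

The following structures are standard and are natural in $A$.
\begin{itemize}
\item $\CR(A)$ is a graded algebra over $H^\bullet(C;k)$, and there is a
  multiplicative spectral sequence
  $H^a(C;H^b(A))\Rightarrow\CR^{a+b}(A)$.
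\item There are a ring homomorphism $\res\colon\CR(A)\to H^\bullet(A)$ and
  a transfer map $\tr\colon H^\bullet(A)\to\CR(A)$, with
  $\res\tr(y)=\sum_i\tau^iy\tau^{-i}$. The image of $\tr$ is a two-sided
  ideal. \emph{We write $\equiv$ for congruence modulo this ideal.}
\end{itemize}
If $A=R\End(F)$, where $F$ is a complex of sheaves on a space or quotient
stack $Y$, then the map $kC\to A$ makes $F$ a complex on $Y\times BC$, and
$\CR(A)$ is the Ext algebra of that complex. In particular, there is a ring
homomorphism $H^\bullet(Y)\to\CR(A)$.

If $A$ has zero differential and lies in even degrees, let
\[
A(C)=A^C\Big/\Bigl\{\,\sum_i\tau^iy\tau^{-i}\Bigm| y\in A\,\Bigr\}
\]
be its Brauer quotient. We use the same notation for any algebra on which
$C$ acts. By periodicity, the even part $\CR^\ev(A)$ modulo transfers is
the polynomial ring $A(C)[u]$. Free $kC$-modules contribute nothing to the
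Brauer quotient, so
\[
(kW)(C)=kW_\tau\qquad\text{and}\qquad
\CH(C)=H^\bullet(\CB)(C)\#kW_\tau.
\]

\subsection*{End of the proof of Theorem \ref{cochains}}
Suppose that $|W|$ is not invertible in the coefficient ring and that
$E\simeq C^\bullet(G/T)\#kW$. After extending scalars we are in the
situation of this section. The stalk of $\CS$ at a regular nilpotent
element is $k$, so there is a map of dg algebras $E\to k$. We obtain
homomorphisms of $H^\bullet(C;k)$-algebras
\[
H^\bullet\bigl(C^\bullet(G/T)^{hC}\bigr)\to
\CR\bigl(C^\bullet(G/T)\#kW\bigr)\to\CR(k)=H^\bullet(C;k).
\]
Since $C$ acts freely on $G/T$, the first ring is the cohomology of a
manifold, and $u$ is nilpotent in it. But $u$ is not nilpotent in the last
ring. This is a contradiction. \qed

\subsection*{A consequence of formality}
Let $P\supseteq B$ be a parabolic subgroup with Levi factor
$L\supseteq T$, and suppose that $\tau$ is in $W_L$. Let $L\to M$ be a
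homomorphism of connected reductive groups that induces an isomorphism of
adjoint groups. It identifies $W_L$ with $W_M$ and gives a homomorphism
$H^\bullet(BM)\to H^\bullet(G/P)$, which we omit from the notation. Let
$\CG_M$ be the analogue of $\CG$ on $\fm=\Lie(M)$, and put
$A_M=R\End_M(\CG_M)$.

\begin{proposition}\label{theta}
  If $E$ is formal, then there is a homomorphism of graded rings
  $\Theta\colon H^\bullet(G/P)\to\CH(C)[u]$ with the following properties.
  \begin{enumerate}
  \item[(a)] The constant term of $\Theta(f)$ is the image of $f$ in
    $H^\bullet(\CB)(C)$.
  \item[(b)] If $p$ is odd, then only even powers of $u$ occur in
    $\Theta(f)$. In particular, $\Theta(y)=y$ for every character $y$ of
    $L$.
  \item[(c)] If $f$ is in $H^{2d}(BM)$ and $f\equiv zu^d$ in $\CR(A_M)$,
    where $z$ is in $k[W_M\cap W_\tau]$, then $\Theta(f)=zu^d$.
  \end{enumerate}
\end{proposition}

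\begin{proof}
  Factor $\mu$ as $\fgt\to G\times^P\fp\to\fg$, where $\fp=\Lie(P)$, and
  let $\CG'$ be the direct image of $k$ under the first map. By proper base
  change, $\CG'$ is the pullback of $\CG_M$ along
  $G\times^P\fp\to[\fm/M]$. So there are maps of dg algebras
  \[
  A_M\to R\End(\CG')\to R\End(\CG)\simeq E.
  \]
  The composition sends $\lambda_w$ to $\lambda_w$ for $w$ in $W_L$, as one
  sees over $\fg_\rs$. We get a homomorphism
  $\Ind\colon\CR(A_M)\to\CR(E)$ that commutes with transfers. The middle
  term also gives a homomorphism
  \[
  \iota\colon H^\bullet(G/P)=H^\bullet(G\times^P\fp)\to\CR(E).
  \]
  The map $\res\circ\iota$ is pullback to $H^\bullet(\CB)$, and
  $\iota(f)=\Ind(f)$ for $f$ in $H^\bullet(BM)$.

  Choose a quasi-isomorphism $E\simeq\CH$ that is the identity on
  cohomology. It identifies $\CR(E)$ with $\bigoplus H^a(C;\CH^b)$,
  compatibly with $\res$, $\tr$, and the filtration by $a$. Let
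  $\pi\colon\CR^\ev(E)\to\CH(C)[u]$ be the quotient by the transfers. Then
  $\pi\circ\iota$ satisfies (a) and (c), and we are done if $p=2$.

  Suppose $p$ is odd. Complex conjugation with respect to a split real form
  of $(G,B,T)$ acts on all of the spaces above. It fixes each $\lambda_w$
  and acts by $(-1)^i$ on $H^{2i}(\CB)$ and on $H^{2i}(G/P)$. So it induces
  a ring involution $\sigma$ of $\CR(E)$ that preserves the filtration,
  fixes $u$, and commutes with $\tr$ and $\iota$. Let $\sigma_0$ be the
  ring involution that acts by $(-1)^i$ on $H^a(C;\CH^{2i})$. Then
  $g=\sigma_0\sigma$ is the identity on the associated graded ring, and it
  fixes $u$, $\CR^0(E)$, and every transfer.

  In each degree $g$ is unipotent, so its order there is a power of $p$.
  Let $g^{1/2}$ be given in each degree by $g^{(p^m+1)/2}$ with $m$ large.
  This is a ring automorphism with the same properties as $g$. From
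  $\sigma_0g\sigma_0=g\inverse$ we get $g^{1/2}\sigma=\sigma_0g^{1/2}$.
  Define $\Theta=\pi\circ g^{1/2}\circ\iota$. Properties (a) and (c) still
  hold. If $f$ has degree $2i$, then $\sigma_0$ acts on $g^{1/2}\iota(f)$
  by $(-1)^i$, whereas it acts on $u^a\CH(C)^{2i-2a}$ by $(-1)^{i-a}$. This
  proves (b).
\end{proof}

\subsection*{Interpolation}
It remains to find congruences to use in Proposition \ref{theta}(c). These
concern only $M$, so for the rest of this section $W$, $X$, $\ft$, $\BBH$,
and so on refer to $M$. Put $A_\hbar=R\End_{M\times\BBC^*}(\CG_M)$, so that
$H^\bullet(A_\hbar)=\BBH$. Forgetting the action of $\BBC^*$ gives a map
$A_\hbar\to A_M$ that sends $\hbar$ to $0$.

\begin{lemma}\label{interpolate}
  Suppose that $\tau$ has an eigenvector in $\ft_\reg$ whose eigenvalue is
  a primitive $p$th root of unity, and that $\tau$ has a representative
  $\dot\tau$ of order $p$ in $M$. Let $f$ be in $H^{2d}(BM)$ with $0<d<p$,
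  and let $\kappa u^d$ be its restriction to
  $\langle\dot\tau\rangle\cong C$. Suppose that
  \[
  f\equiv\sum_{j=0}^dz_j\hbar^ju^{d-j}\quad\text{in $\CR(A_\hbar)$, with
    each $z_j$ in $kW_\tau$.}
  \]
  Then in $\CR(A_M)$ we have $f\equiv\kappa u^d$ if $d<p-1$, and
  $f\equiv(\kappa-z_d)u^d$ if $d=p-1$.
\end{lemma}

\begin{proof}
  Fix $t$ in $\BBF_p^\times$, and let $\chi\colon C\to\BBC^*$ be the
  character along which $\hbar$ pulls back to $tu$. By Galois conjugation,
  every primitive $p$th root of unity is the eigenvalue of a regular
  eigenvector of $\tau$. So there is an $h$ in $\ft_\reg$ that is fixed by
  $(\dot\tau,\chi(\tau))$. This point and the homomorphism
  $\tau\mapsto(\dot\tau,\chi(\tau),\tau)$ define a map
  \[
  BC\to[\fm/(M\times\BBC^*)]\times BC
  \]
  over $BC$. The pullback of $\CG_M$ is the space $k^W$ of functions on the
  fibre $\mu\inverse(h)\cong W$. The element $(\dot\tau,\chi(\tau))$ acts
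  on it by left translation and $\lambda_\tau$ acts by right translation.
  Together they act by conjugation, with fixed set $W_\tau$. Thus, pullback
  gives a ring homomorphism
  \[
  \CR^\ev(A_\hbar)\to H^\ev(C;\End(k^W))\to\End(k^W)(C)[u]
  =\End(k^{W_\tau})[u].
  \]
  It kills transfers, fixes $u$, sends $\hbar$ to $tu$, and sends $f$ to
  $\kappa u^d$. On $kW_\tau$ it is the regular representation, which is
  faithful. Therefore, $\sum_jz_jt^j=\kappa$ for every $t$ in
  $\BBF_p^\times$.

  A polynomial of degree at most $p-1$ that vanishes on $\BBF_p^\times$ is
  a multiple of $t^{p-1}-1$. So $z_0=\kappa$ if $d<p-1$, and
  $z_0=\kappa-z_d$ if $d=p-1$. Now set $\hbar=0$.
\end{proof}

\begin{proposition}\label{relations}
  The following congruences hold in $\CR(A_M)$.
  \begin{enumerate}
  \item[(a)] Let $M=\GL_p$, let $\tau$ be a $p$-cycle, and let $c_i$ be the
    $i$th Chern class of the natural representation. Then $c_i\equiv0$ for
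    $0<i<p-1$, and $c_{p-1}\equiv-Nu^{p-1}$.
  \item[(b)] Let $p=2$. Suppose that $\tau$ acts as $-1$ on the roots of
    $M$ and has a representative of order $2$. For $x$ in $X$, let $y$ be
    the character $x+\tau(x)$ of $M$. Then $y\equiv(\kappa+D(x))u$ for some
    $\kappa$ in $k$.
  \item[(c)] Let $p=3$, let $M$ be of type $G_2$, and let $\tau$ have order
    $3$. There is a class $q$ in $H^4(BM)$ such that $q\equiv zu^2$ with
    $z\neq0$ in $kW_\tau$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  In each case $\tau$ satisfies the hypotheses of Lemma \ref{interpolate}.
  In (a) we take $\dot\tau$ to be a permutation matrix, and in (c) a
  permutation matrix in the subgroup $\SL_3$ of $M$. Since $\BBH$ lies in
  even degrees, only the terms $H^{2a}(C;\BBH^{2i})$ of the spectral
  sequence contribute to $\CR^\ev(A_\hbar)$.

  (a) Filter $\BBH^{2i}$ by degree in $x_1,\dots,x_p$. The quotients are
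  $\hbar^{i-j}S^{2j}\otimes kW$, with $C$ acting diagonally. If $0<j<p$,
  then $C$ permutes the monomials of degree $j$ freely. So for $i<p$ the
  submodule $\hbar^ikW$ of $\BBH^{2i}$ has free cokernel, and
  $H^{2a}(C;\BBH^{2i})$ is spanned by $u^a\hbar^ikW_\tau$, together with
  transfers when $a=0$. By induction on the filtration, every element of
  $\CR^{2d}(A_\hbar)$ with $d<p$ has the form required in Lemma
  \ref{interpolate}. The total Chern class restricts to
  $\prod_{a\in\BBF_p}(1+au)=1-u^{p-1}$ on $\langle\dot\tau\rangle$. This
  proves that $c_i\equiv0$ for $0<i<p-1$, and it gives $\kappa=-1$ for
  $f=c_{p-1}$.

  To find $z_{p-1}$, apply $\res$ to the congruence for $c_{p-1}$. We get
  an equation
  \[
  e_{p-1}(x_1,\dots,x_p)=z_{p-1}\hbar^{p-1}+\sum_i\tau^iv\tau^{-i}
  \]
  in $\BBH$, for some $v$, where $e_{p-1}$ is the elementary symmetric
  polynomial. By \eqref{eq:hecke} there is a ring homomorphism
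  $\BBH\to kW$ that is the identity on $W$, sends $\hbar$ to $-1$, and
  sends $x_i$ to the Jucys-Murphy element $J_i=\sum_{j<i}(j\ i)$. It maps
  the left-hand side to $J_2\dotsm J_p$, which is the sum of all
  $p$-cycles. Passing to $(kW)(C)=kC$ gives $z_{p-1}=N-1$. Hence
  $\kappa-z_{p-1}=-N$.

  (b) The element $\tau$ commutes with every reflection, and
  $D(\tau(x))=-D(x)$. So \eqref{eq:drinfeld} gives
  $\tau x\tau=\tau(x)+\hbar D(x)$ over $\BBQ$, hence over $\BBZ$, and hence
  over $k$. Therefore, $y-\tr(x)+\hbar D(x)$ is in the kernel of $\res$. In
  degree two this kernel is spanned by $ukW_\tau$. Lemma \ref{interpolate}
  applies with $z_1=D(x)$.

  (c) Let $x_1,x_2,x_3$ be short roots that are permuted cyclically by
  $\tau$. Let $q$ be minus the second Chern class of the seven-dimensional
  representation, so its image in $S$ is $\sum x_i^2$. For each root
  $\gamma$, the sum $\sum_i\langle x_i,\gamma^\vee\rangle x_i$ is a
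  multiple of $\gamma$, and
  $\widetilde\gamma s_\gamma+s_\gamma\widetilde\gamma=0$ by
  \eqref{eq:drinfeld}. So when we substitute
  $x_i=\widetilde x_i+\frac\hbar2D(x_i)$, the mixed terms cancel (compare
  \cite{BCT}):
  \[
  \sum_ix_i^2=\sum_i\widetilde x_i^{\,2}+\hbar^2z',\qquad
  z'=\frac14\sum_{\gamma,\delta>0}\sum_i\langle x_i,\gamma^\vee\rangle
  \langle x_i,\delta^\vee\rangle s_\gamma s_\delta.
  \]
  Thus, $z'$ commutes with $\tau$, and
  $\xi=q-\tr(\widetilde x_1^{\,2})-\hbar^2z'$ is in the kernel of $\res$.
  Complex conjugation fixes $\xi$ and acts by $-1$ on $H^2(C;\BBH^2)$, so
  $\xi$ lies in the last step of the filtration, which is spanned by
  $u^2kW_\tau$. Lemma \ref{interpolate} now applies, with $z_2$ the image
  of $z'$ in $kW_\tau$.

  The equation $s_\gamma s_\delta=\tau$ has six solutions in positive
  roots. For three of them both roots are long, and the inner sums are
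  $-1$, $1$, and $1$. For the other three both roots are short, and the
  inner sums are $\pm3$. So the coefficient of $\tau$ in $z_2$ is $1$, and
  $z=\kappa-z_2$ is not zero.
\end{proof}

\section{Failure of Formality}

In this section we prove Theorem \ref{nonformal}. Assume that $E$ is
formal. In each case we choose $L$, $M$, and $\tau$, apply the homomorphism
$\Theta$ of Proposition \ref{theta} to a relation in $H^\bullet(G/P)$, and
reach a contradiction. We may replace $G$ by any group with the same root
system. Since $H^\bullet(G/P;\BBZ)$ is torsion-free, relations between
integral classes may be checked in $H^\bullet(\CB;\BBQ)$, where the
$W$-invariant polynomials of positive degree vanish.

\subsection*{Odd primes}
If $G$ has type $G_2$, then $p=3$. Take $L=M=G$. The class $q$ in
Proposition \ref{relations}(c) is zero in $H^\bullet(G/P)=k$, but
$\Theta(q)=zu^2\neq0$.

For every other type, the fact that $p$ divides $|W|$ implies that there is
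a Levi subgroup $L$ of type $A_{p-1}$. Take $G$ to be simply connected.
Then the derived group of $L$ is $\SL_p$, and its natural representation
$V$ extends to a homomorphism $L\to M=\GL_p$. Let $\tau$ be a $p$-cycle.
The ring $H^\bullet(BL;\BBZ)=\Sym(X)^{W_L}$ is a polynomial ring on
$c_2,\dots,c_p$ and a basis of the character group of $L$. By Propositions
\ref{theta} and \ref{relations}(a),
\begin{equation}\label{eq:theta}
  \Theta(c_i)=0\ \ (0<i<p-1),\qquad\Theta(c_{p-1})=-Nu^{p-1},\qquad
  \Theta(y)=y
\end{equation}
for characters $y$ of $L$.

Suppose that $f$ in $\Sym(X)^W$ is a homogeneous polynomial of degree
$p-1$, and let $a$ be the coefficient of $c_{p-1}$ when $f$ is written in
the generators above. Then $f=0$ in $H^\bullet(G/P)$, whereas by
\eqref{eq:theta} the coefficient of $u^{p-1}$ in $\Theta(f)$ is $-aN$. So
it is enough to find an $f$ for which $p$ does not divide $a$. The number
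$a$ can be read off from the restriction of $f$ to $\SL_p$. Let $\pi_{p-1}$
be the sum of the $(p-1)$st powers of the weights of $V$. Modulo products
of classes of positive degree, $\pi_{p-1}=-(p-1)c_{p-1}$.
\begin{itemize}
\item If $G$ is classical, let $f$ be the sum of the $(p-1)$st powers of
  the weights of its natural representation. Then $f$ restricts to
  $\pi_{p-1}$ or to $2\pi_{p-1}$.
\item If $p=3$ and $G$ has type $F_4$, $E_6$, $E_7$, or $E_8$, choose $L$
  with long roots. Let $f$ be the invariant, integral, quadratic form on
  the coroot lattice that takes the value $1$ on short coroots. Then $f$
  restricts to $-c_2$.
\item If $p=7$ and $G$ has type $E_7$, let $f$ be the sum of the sixth
  powers of the weights of the $56$-dimensional representation. On $\SL_7$
  this representation is the sum of $V$, $\Lambda^2V$, and their duals.
  Modulo products, $f$ restricts to $2(1+7-2^5)\pi_6=-48\pi_6$.
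\end{itemize}
In each case $p$ does not divide $a$. The only non-exceptional pair with
$p$ odd that remains is $(E_8,5)$.

\subsection*{Type $E_8$ and $p=5$}
Write the roots as $t_i-t_j$ and $\pm(t_i+t_j+t_l)$, with distinct indices
in $\{1,\dots,9\}$ and $\sum t_i=0$. Choose the positive roots so that the
Levi subgroup $L$ with roots $t_i-t_j$ for $i,j\leq5$ is standard. Extend
$V$ to the representation of $L$ with weights $t_i+5t_6$ for $i\leq5$.
Modulo $5$ these weights are $t_1,\dots,t_5$, and $t_6,\dots,t_9$ are
characters of $L$.

Let $P_i$ and $e_i$ be the power sums and the elementary symmetric
polynomials in $t_1,\dots,t_9$. Modulo $e_1$ and $e_2$, the sum of the
eighth powers of the roots is
\[
2160P_8-1344P_3P_5-420P_4^2=-960\,(18e_8+3e_3e_5-2e_4^2).
\]
Here we have used $P_3=3e_3$, $P_4=-4e_4$, $P_5=5e_5$, and
$P_8=-8e_8+8e_3e_5+4e_4^2$. As $e_2$ is $W$-invariant, the relations
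\[
e_1=e_2=0,\qquad 18e_8+3e_3e_5-2e_4^2=0
\]
hold in $H^\bullet(G/P;\BBZ[1/3])$, and hence over $k$.

Let $b_i$ be the elementary symmetric polynomials in $t_6,\dots,t_9$, and
put $\eta=Nu^4$ and $\epsilon=\Theta(c_5)$. Note that $\eta^2=0$. By
\eqref{eq:theta},
\[
\textstyle\sum_i\Theta(e_i)=(1-\eta+\epsilon)(1+b_1+b_2+b_3+b_4).
\]
So $b_1=b_2=0$ in $\CH(C)$, and $\Theta$ sends $e_3$, $e_4$, $e_5$, $e_8$
to $b_3$, $b_4-\eta$, $\epsilon$, $\epsilon b_3-\eta b_4$. The last
relation becomes
\[
\epsilon b_3+\eta b_4-2b_4^2=0.
\]
Take the coefficient of $u^4$, and then the component of the identity
element of $W_\tau$. We find that $b_4$ is a multiple of $b_3$ in
$H^\bullet(\CB)(C)$.

In degrees at most $10$, the ring $H^\bullet(G;\BBF_5)$ is an exterior
algebra on one generator of degree $3$ \cite{Bo}. The spectral sequence of
$G\to G/T\to BT$ therefore shows that $H^\bullet(\CB)$ agrees with
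$k[t_1,\dots,t_9]/(e_1,e_2)$ in degrees at most $8$. Now
$k[t_1,\dots,t_9]$ is a permutation module for $C$, and each of its Tate
cohomology groups is $k[c_5,t_6,\dots,t_9]$, where $c_5=t_1\dotsm t_5$. On
these groups $e_1,e_2$ act as the regular sequence $b_1,b_2$. By the long
exact sequences in Tate cohomology, $H^\bullet(\CB)(C)$ agrees with
$k[c_5,t_6,\dots,t_9]/(b_1,b_2)$ in degrees at most $8$. But $b_4$ is not
in the ideal $(b_1,b_2,b_3)$, a contradiction.

\subsection*{The prime $2$}
Suppose first that $G$ is not of type $A$. Then it has a Levi subgroup $L$
of type $B_2$, $G_2$, or $D_4$. Let $M$ be the adjoint group of $L$ and let
$\tau=-1$ in $W_M$. The Chevalley involution is a representative of $\tau$
of order $2$. Choose a root $x$ of $M$ such that
$\langle x,\gamma^\vee\rangle$ is odd for some root $\gamma$ of $M$. In
Proposition \ref{relations}(b) we have $y=0$, and so
$0=\Theta(y)=(\kappa+D(x))u$. This is false, because the coefficient of
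$s_\gamma$ is not zero.

Next let $G=\GL_m$ with $m$ even. Take $L=M=(\GL_2)^{m/2}$, let $\tau$ be
the longest element of $W_L$, and put $x=x_1+x_3+\dots+x_{m-1}$. Then
$y=x_1+\dots+x_m$ is zero in $H^\bullet(G/P)$, while $D(x)$ is the sum of
the reflections in $W_L$. We get the same contradiction.

Finally, let $G=\GL_m$ with $m\geq5$ odd. Take
$L=\GL_2\times(\GL_1)^{m-2}$, $M=\GL_2$, and $\tau=(1\ 2)$. Then
$\Theta(c_1)=Nu$, the constant term of $\Theta(c_2)$ is $x_1x_2$, and for
$j\geq3$ we have $\Theta(x_j)=x_j+a_ju$ with $a_j$ in $kW_\tau$. The third
power sum gives the relation
\[
c_1^3-3c_1c_2+\sum_{j\geq3}x_j^3=0
\]
in $H^\bullet(G/P)$. Apply $\Theta$, take the coefficient of $u$, and then
take the component of the identity element. If $\alpha_j$ is the
coefficient of the identity in $a_j$, the result is
$x_1x_2+\sum\alpha_jx_j^2=0$ in $H^\bullet(\CB)(C)$. This means that in $S$
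\[
x_1x_2+\sum_{j\geq3}\alpha_jx_j^2=f+\tau(f)+\ell e_1+\beta e_2,
\]
where $f$ is quadratic, $\ell$ is linear, $\beta$ is in $k$, and the $e_i$
are the elementary symmetric polynomials in $x_1,\dots,x_m$. Applying
$1+\tau$ shows that $\ell$ is fixed by $\tau$. So we may pass to
$S(C)=k[x_1x_2,x_3,\dots,x_m]$. There $e_1=b_1$ and $e_2=x_1x_2+b_2$, where
the $b_i$ are now elementary symmetric in $x_3,\dots,x_m$. Hence $\beta=1$
and $b_1$ divides $b_2+\sum\alpha_jx_j^2$. Set $x_5=x_3+x_4$ and $x_j=0$
for $j>5$. Then $b_1$ becomes zero, but the coefficient of $x_3x_4$ in
$b_2+\sum\alpha_jx_j^2$ becomes $1$. This contradiction completes the proof
of Theorem \ref{nonformal}. \qed

\appendix
\section{Extending a Module to a Smash Product}

Here we prove the lemma used in Proposition \ref{smash}. Let $W$ be any
finite group whose order is invertible in $k$. Let $R$ be a dg algebra with
an action of $W$, and assume that $\overline R=R/k$ has free cohomology
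concentrated in degrees at least $2$. Let $F$ be a complex of sheaves with
an action of $R$, such that $\Ext^i(F,F)=0$ for large $i$. All groups
$\Hom$ and $\End$ are taken in derived categories, and a subscript
indicates the algebra over which maps are linear.

\begin{lemma}\label{extend}
  Suppose that $w\mapsto\lambda_w$ is a homomorphism from $W$ to
  $\End(F)^\times$ and that each $\lambda_w$ is induced by a map of
  $R$-modules $F\to{}_wF$. Then there is a map of dg algebras
  $R\#kW\to R\End(F)$ that on cohomology sends $x\otimes w$ to
  $x\lambda_w$.
\end{lemma}

\begin{proof}
  Put $Q=(R\#kW)\otimes_RF=\bigoplus_ww\otimes F$. As an $R$-module,
  $w\otimes F$ is ${}_{w\inverse}F$. So the map
  \[
  i=|W|\inverse\sum_ww\otimes\lambda_w\inverse\colon F\to Q
  \]
  lifts to a map of $R$-modules. Let $e$ be the corresponding element of
  $\End_{R\#kW}(Q)=\Hom_R(F,Q)$. Let $\pi\colon Q\to F$ be given by
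  $\lambda_w$ on $w\otimes F$. Then $\pi i=1$, and the image of $e$ in
  $\End(Q)$ is the idempotent $i\pi$.

  We claim that the kernel of $\End_{R\#kW}(Q)\to\End(Q)$ is nilpotent. The
  map $\End_{R\#kW}(Q)\to\End_R(Q)$ is injective because $Q$ is induced, so
  it is enough to consider $\End_R(Q)$. The normalized bar resolution gives
  a complete, multiplicative filtration of $R\End_R(Q)$ whose $j$th
  quotient is
  \[
  R\Hom_k\bigl(\overline R^{\,\otimes j},R\End(Q)\bigr)[-j].
  \]
  Elements of the kernel come from the first step of the filtration. If
  $\Ext^\bullet(Q,Q)$ vanishes above degree $d$, then the $j$th quotient
  has no cohomology above degree $d-j$. Hence the $j$th step has no
  cohomology in degree zero for large $j$, and the claim follows.

  Idempotents lift modulo nilpotent ideals, so we may replace $e$ by an
  idempotent with the same image in $\End(Q)$. The derived category of
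  sheaves of $R\#kW$-modules has countable direct sums, so this idempotent
  splits off a summand of $Q$. The maps $i$ and $\pi$ identify the
  underlying complex of the summand with $F$. Thus, $R\#kW$ acts on $F$. On
  cohomology, $x$ in $H^\bullet(R)$ acts as $\pi xi=x$, and $w$ acts as
  $\pi wi=\lambda_w$.
\end{proof}

\end{document}
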